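\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\GG}{{\mathbb G}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\g}{\mathfrak g}
\newcommand{\varps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\htens}{\mathbin{\bar{\otimes}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bet}{\beta^{(2)}}
\newcommand{\hh}{H^{(2)}}

\begin{document}

\title[Short proofs in $L^2$-homology]{\texorpdfstring{Short proofs in the
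$L^2$-homology of compact quantum groups}{Short proofs in the L2-homology of
compact quantum groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of D.~Kyed's three theorems on the $L^2$-homology of
compact quantum groups: the computation of the zeroth capacity of a compact Lie
group, the vanishing theorem for connected groups with arbitrary coefficients,
and the comparison with the Connes-Shlyakhtenko $L^2$-Betti numbers. The
vanishing theorem is obtained, for all compact connected groups, without
analytic functions, affiliated operators or F{\o}lner sets. The comparison
theorem is obtained without extending any map to a von Neumann algebra and
without flatness of von Neumann algebra inclusions.
\end{abstract}

\maketitle

\section{Introduction and definitions}

Building on work of M.~F.~Atiyah and of J.~Cheeger and M.~Gromov (\cite{CG}),
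W.~L\"uck expressed the $L^2$-Betti numbers of a discrete group as dimensions of
$\Tor$-modules (\cite{Luck98}). This description was carried over to tracial
$*$-algebras by A.~Connes and D.~Shlyakhtenko in \cite{CS}, and to compact
quantum groups by D.~Kyed in \cite{Kyed}. The purpose of this note is to derive
the three theorems of \cite{Kyed} directly from the basic properties of L\"uck's
dimension function.

Let $\GG=(A,\Delta)$ be a compact quantum group whose Haar state $h$ is a trace.
We write $(A_0,\Delta,S,\varps)$ for its Hopf $*$-algebra of matrix coefficients
and $\M\supseteq A_0$ for the von Neumann algebra that $A_0$ generates in the
GNS-representation of $h$.

\begin{defi}[\cite{Kyed}]
With $A_0$ acting on $\CC$ through $\varps$, the $L^2$-homology, the $L^2$-Betti
numbers and the capacities of $\GG$ are
\begin{gather*}
\hh_n(\GG)=\Tor_n^{A_0}(\M,\CC),\\
\bet_n(\GG)=\dim_\M\hh_n(\GG),\qquad c_n(\GG)=c(\hh_n(\GG)).
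\end{gather*}
\end{defi}

Here is what we use about $\dim$ and $c$. Let $\N$ be a von Neumann algebra with
a faithful, normal trace-state $\tau$, and put $\tau_s(x)=\sum_i\tau(x_{ii})$
for $x\in\MM_s(\N)$. The following are the definition of $\dim_\N$ and two parts
of \cite[Thm.~0.6]{Luck98}.
\begin{itemize}
\item[(D1)] For a projection $p\in\MM_s(\N)$ one has
$\dim_\N(\N^sp)=\tau_s(p)$. The dimension of an arbitrary module is the supremum
of the dimensions of its finitely generated projective submodules.
\item[(D2)] The dimension is additive on short exact sequences.
\item[(D3)] The dimension of a directed union of submodules is the supremum of
their dimensions.
\end{itemize}
Of the capacity we only need the definition in one case
(\cite[Section 3]{Luck97}, \cite[Def.~2.2]{LRS}). If $\rho\in\N$ is positive and
injective, and $\tau(\chi_{[0,\lambda]}(\rho))>0$ for all $\lambda>0$, then
$c(\N/\N\rho)$ is the inverse of the Novikov-Shubin invariant
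\begin{equation}\label{ns}
\alpha(\N/\N\rho)=\liminf_{\lambda\searrow0}
\frac{\log\tau(\chi_{[0,\lambda]}(\rho))}{\log\lambda}.
\end{equation}

Each of the remaining sections treats one theorem. Section \ref{zerosection}
proves \cite[Thm.~2.4]{Kyed} on the zeroth $L^2$-invariants of a compact Lie
group. We keep Kyed's presentation of $\hh_0$ by a distance function, but need
neither generators for $A_0$, nor his lemma on ideals in $L^\infty$, nor
estimates for the exponential map.

Section \ref{comsection} proves the vanishing theorem
\cite[Thm.~3.3, Cor.~3.4]{Kyed}. The original proof uses the analytic structure
of the group, dimension theory over the algebra of affiliated operators, and an
inductive construction of free submodules of that algebra. The later proofs in
\cite[Thm.~6.1]{Kyed-coam} and \cite{AK} apply more generally to coamenable
quantum groups and rest on F{\o}lner conditions, as do the related results on
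zero-divisors and fields of fractions in \cite[Section 3]{KT}. We show instead,
by a translation argument in a finite dimensional space, that the $\Tor$-modules
have no non-zero projective submodules.

Section \ref{cs-section} proves the comparison theorem \cite[Thm.~4.1]{Kyed}.
In \cite{Kyed} the antipode and the comultiplication are first extended to $\M$,
after which two theorems of R.~Sauer are applied: induction along a
trace-preserving inclusion of finite von Neumann algebras is exact, and it
preserves dimension. One lemma about moments replaces these four steps.

\vspace{0.3cm}
\paragraph{\emph{Notation.}}
We write $\odot$ for algebraic tensor products and $\htens$ for the von Neumann
algebra tensor product, and use Sweedler's notation
$\Delta a=a_{(1)}\tens a_{(2)}$. In Sections \ref{zerosection} and
\ref{comsection}, $G$ is a compact group with Haar probability measure $\mu$,
and $\GG=(C(G),\Delta_c)$ with $\Delta_cf(s,t)=f(st)$. Then $A_0$ is spanned by
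the coefficients of the finite dimensional continuous representations of $G$,
the counit is $\varps(f)=f(1)$, and $\M$ is $\A=L^\infty(G,\mu)$. An element of
$\A$ is called \emph{regular} if it is non-zero almost everywhere.

\section{The zeroth capacity}\label{zerosection}

We begin in degree zero, where the homology can be written down explicitly.

\begin{thm}\label{dimension-thm}
If $G$ is a compact Lie group of dimension $m\geq1$, then the $\A$-module
$\hh_0(\GG)$ is finitely presented, $\bet_0(\GG)=0$ and $c_0(\GG)=1/m$.
\end{thm}

Every vanishing statement in this section and the next comes from the following
remark.

\begin{obs}\label{torsion}
If each element of an $\A$-module $X$ is annihilated by some regular function,
then $\dim_\A X=0$. Indeed, a regular function acts injectively on free modules,
and hence on projective ones. So $X$ has no non-zero projective submodule, and
\emph{(D1)} applies.
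\end{obs}

\begin{proof}[Proof of Theorem \ref{dimension-thm}]
Realize $G$ as a closed subgroup of a unitary group $U(N)$
(\cite[Cor.~4.22]{Knapp}). It is then a smooth submanifold of the Euclidean
space $(\MM_N(\CC),\|\cdot\|_2)$. The function $\rho(g)=\|g-1\|_2$ vanishes only
at $1$, so it is regular. Near $1$ the submanifold $G$ is a graph over its
tangent space $\g$. That is, it is parametrized by $\kappa(x)=1+x+u(x)$ for
small $x\in\g$, where $u$ is smooth and $u(x)=O(\|x\|_2^2)$. Thus
\begin{equation}\label{local}
\rho(\kappa(x))=(1+o(1))\|x\|_2\qquad\text{as }x\to0.
\end{equation}

We have $\hh_0(\GG)=\A/J$, where $J$ is the ideal generated by $\ker\varps$, and
we claim that $J=\A\rho$. The functions $a_{kl}(g)=g_{kl}-\delta_{kl}$ lie in
$\ker\varps$ and satisfy $|a_{kl}|\leq\rho$, so
\[
\rho=\sum_{k,l}\frac{\overline{a_{kl}}}{\rho}\,a_{kl}\in J.
\]
Conversely, any $f\in\ker\varps$ is smooth and vanishes at $1$. Hence $f/\rho$
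is bounded near $1$ by (\ref{local}), and away from $1$ by compactness, so that
$f\in\A\rho$. Therefore $\hh_0(\GG)=\A/\A\rho$. This module is finitely
presented, and it has dimension zero by Observation \ref{torsion}.

Left multiplication by a unitary is a Euclidean isometry, so $\mu$ is the
normalized surface measure of $G$. In particular it has a continuous, positive
density in the coordinates $\kappa$. Together with (\ref{local}) this gives a
constant $C>0$ such that
\[
\mu(\{\rho\leq\lambda\})=(C+o(1))\lambda^m\qquad\text{as }\lambda\searrow0.
\]
By (\ref{ns}) the Novikov-Shubin invariant is $m$, and the capacity is $1/m$.
\end{proof}

\section{Vanishing in the commutative case}\label{comsection}

For Lie groups the next proposition is \cite[Prop.~3.1]{Kyed}. It is a form of
the qualitative uncertainty principle (cf.~\cite{Hogan}), and the device of
comparing a set with its small translates goes back to H.~Steinhaus and, in that
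context, to W.~O.~Amrein and A.~M.~Berthier (\cite{AB}).

\begin{prop}\label{regular}
If $G$ is a compact, connected group, then every non-zero $f\in A_0$ is regular.
\end{prop}

\begin{proof}
Let $G$ act on functions by $(gf)(x)=f(g^{-1}x)$. The translates of $f$ span a
finite dimensional space. Among its subspaces whose common zero set has positive
measure (the zero subspace is one), choose $W$ of maximal dimension, and let $E$
be its common zero set.

The function $g\mapsto\mu(E\cap gE)$ is continuous, since translation is
continuous on $L^2(G,\mu)$, so it is positive for $g$ near $1$. As $W+gW$
vanishes on $E\cap gE$, maximality gives $gW=W$ for these $g$. They generate the
connected group $G$. Hence $W$, and with it the non-empty set $E$, is invariant
under $G$. Thus $E=G$ and $W=0$. By the maximality of $\dim W$, the zero set of
the line $\CC f$ has measure zero.
\end{proof}

This yields the vanishing theorem, with no need for a Lie structure.

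\begin{thm}\label{abelian}
If $G$ is a compact, connected group, then
\[
\dim_\A\Tor_n^{A_0}(\A,Z)=0
\]
for every $A_0$-module $Z$ and every $n\geq1$.
\end{thm}

\begin{proof}
By Proposition \ref{regular} the ring $A_0$ is an integral domain. Let $K$ be
its field of fractions. Localization commutes with $\Tor$
(\cite[Section 3.2]{Weibel}), so for $n\geq1$
\[
K\odot_{A_0}\Tor_n^{A_0}(\A,Z)\simeq
\Tor_n^K(K\odot_{A_0}\A,\,K\odot_{A_0}Z)=0.
\]
This says that each element of $\Tor_n^{A_0}(\A,Z)$ is annihilated by a non-zero
function in $A_0$. That function is regular, and Observation \ref{torsion}
finishes the proof.
\end{proof}

For $Z=\CC$, Observation \ref{torsion} suffices on its own, and connectedness
can be dropped. Central elements are used to similar effect by A.~Thom in
\cite[Thm.~2.2]{Thom}.

\begin{cor}\label{betti}
If $G$ is a compact Lie group of positive dimension, then $\bet_n(\GG)=0$ for
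all $n\geq0$.
\end{cor}

\begin{proof}
Since $A_0$ is commutative, its action on $\Tor_n^{A_0}(\A,\CC)$ may be computed
in either variable, so $\ker\varps$ acts as zero. But $\ker\varps$ contains the
regular function $\rho^2=\sum_{k,l}|a_{kl}|^2$ from Section \ref{zerosection},
and Observation \ref{torsion} applies.
\end{proof}

\section{Comparison with the Connes-Shlyakhtenko invariants}\label{cs-section}

We return to a general $\GG$ with tracial Haar state. The algebra
$A_0^e=A_0\odot A_0^\op$ acts on $A_0$ by $(x\tens y^\op)z=xzy$, and the
$L^2$-Betti numbers of \cite[Def.~2.1]{CS} are
\[
\bet_n(A_0,h)=\dim_{\M\htens\M^\op}\Tor_n^{A_0^e}(\M\htens\M^\op,A_0),
\]
the dimension being taken with respect to $h\tens h^\op$.

\begin{thm}\label{CS-version}
If $\GG$ is a compact quantum group with tracial Haar state $h$, then
$\bet_n(\GG)=\bet_n(A_0,h)$ for all $n\geq0$.
\end{thm}

The proof rests on two lemmas. The first says that the dimension of homology can
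be read off from the trace alone. Formula (\ref{supinf}) in its proof is a
variant of the approximation by finite subcomplexes in \cite{CG}, \cite{Luck98}
and \cite[Lem.~2.2]{CS}, and the use of moments is familiar from \cite{Luck94}.

\begin{lem}\label{moments}
Let $(P_*,d)$ be a chain complex of free left $A_0$-modules. Let $\N$ be a von
Neumann algebra with a faithful, normal trace-state $\tau$, regarded as a right
$A_0$-module through a unital $*$-homomorphism $\pi\colon A_0\to\N$ with
$\tau\circ\pi=h$. Then $\dim_\N H_n(\N\odot_{A_0}P_*)$ is the same for all such
triples $(\N,\tau,\pi)$.
\end{lem}

\begin{proof}
For a finitely generated submodule $F$ of some $P_k$, let $\N F$ be the
submodule of $\N\odot_{A_0}P_k$ generated by $1\tens F$, and put
$r(F)=\dim_\N\N F$. Expanding $s$ generators of $F$ in a basis of $P_k$ gives a
finite matrix $T$ over $A_0$ with $s$ rows, and $\N F$ is isomorphic to the
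image of the map $x\mapsto x\pi(T)$ on $\N^s$. The kernel of this map is
$\N^sp$, where $p=\chi_{\{0\}}(\pi(TT^*))$. By (D1) and (D2),
\[
r(F)=s-\nu(\{0\}),
\]
where $\nu$ is the spectral distribution of $\pi(TT^*)$ with respect to
$\tau_s$. The measure $\nu$ has compact support, so it is determined by its
moments $\sum_ih(((TT^*)^j)_{ii})$, $j\geq0$. Hence $r(F)$ is finite and
independent of $(\N,\tau,\pi)$.

It remains to express the dimension of the homology in terms of $r$. Let $Z$ and
$B$ be the cycles and the boundaries in $\N\odot_{A_0}P_n$, and let
$F\subseteq P_n$ and $E\subseteq P_{n+1}$ run through the finitely generated
submodules. Since $B$ is the directed union of the modules $\N\,dE$, properties
(D2) and (D3) give
\begin{align*}
\dim_\N(Z\cap\N F)&=r(F)-r(dF),\\
\dim_\N(B\cap\N F)&=\sup_E\big(r(F)+r(dE)-r(F+dE)\big).
\end{align*}
Finally, $Z/B$ is the directed union of its submodules
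$(Z\cap\N F)/(B\cap\N F)$, whence
\begin{equation}\label{supinf}
\dim_\N Z/B=\sup_F\,\inf_E\big(r(F+dE)-r(dE)-r(dF)\big).
\end{equation}
The right-hand side does not depend on $(\N,\tau,\pi)$.
\end{proof}

The second lemma concerns the unital algebra homomorphism
\[
\varphi\colon A_0\to A_0^e,\qquad \varphi(a)=a_{(1)}\tens S(a_{(2)})^\op.
\]
It is a known fact about Hopf algebras (cf.~\cite{FT}, \cite{Bichon}), whose
consequence for $\Tor$ is quoted in \cite{Kyed}. We include the proof.

\begin{lem}\label{hopf}
Regarded as a right $A_0$-module through $\varphi$, the algebra $A_0^e$ is free,
and $A_0^e\odot_{A_0}\CC\simeq A_0$ as left $A_0^e$-modules.
\end{lem}

\begin{proof}
Define $\theta\colon A_0\odot A_0\to A_0^e$ by
\[
\theta(y\tens a)=(1\tens y^\op)\varphi(a)=a_{(1)}\tens(S(a_{(2)})y)^\op.
\]
This map is right $A_0$-linear for the action on the second factor. By the
identities $S(a_{(1)})a_{(2)}=\varps(a)1=a_{(1)}S(a_{(2)})$ it has the inverse
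$x\tens y^\op\mapsto x_{(2)}y\tens x_{(1)}$, so $A_0^e$ is free. The left
$A_0^e$-linear surjection $q\colon A_0^e\to A_0$, $q(x\tens y^\op)=xy$,
satisfies $q\theta=\id\tens\varps$. Its kernel is therefore
$\theta(A_0\odot\ker\varps)=A_0^e\,\varphi(\ker\varps)$, which is the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CS-version}]
Because $h$ is a trace we have $S^2=\id$ (\cite[p.~424]{KS}), or equivalently
$S(a^*)=S(a)^*$ for all $a\in A_0$. Thus $\varphi$ is a $*$-homomorphism, and by
the invariance of $h$
\[
(h\tens h^\op)\varphi(a)=h\big(S((h\tens\id)\Delta a)\big)=h(a).
\]
Let $P_*$ be a free resolution of the $A_0$-module $\CC$. By Lemma \ref{hopf},
$A_0^e\odot_{A_0}P_*$ is a free resolution of the $A_0^e$-module $A_0$. Hence
\begin{align*}
\bet_n(\GG)&=\dim_\M H_n(\M\odot_{A_0}P_*),\\
\bet_n(A_0,h)&=\dim_{\M\htens\M^\op}H_n\big((\M\htens\M^\op)\odot_{A_0}P_*\big),
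\end{align*}
where $A_0$ acts through the inclusion in the first line and through $\varphi$
in the second. These two numbers agree by Lemma \ref{moments}.
\end{proof}

\begin{cor}
If $A_0$ is the algebra of matrix coefficients of a compact Lie group of
positive dimension and $h$ is the Haar integral, then $\bet_n(A_0,h)=0$ for all
$n\geq0$.
\end{cor}

\begin{proof}
Combine Corollary \ref{betti} with Theorem \ref{CS-version}.
\end{proof}

\end{document}
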